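\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\gph}{gph}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmin}{argmin}

\journal{arXiv}

\begin{document}

\begin{frontmatter}

\title{The omega-limit sets of stochastic approximations
of hybrid systems with persistently random jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
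Stochastic approximations of a hybrid inclusion are studied when the randomness in the jumps does not fade and the sample paths need not be bounded. First, end components are defined. They refine internally chain transitive sets, and may contain the point at infinity. Then, the omega-limit set of almost every sample path is shown to be an end component, and every end component is shown to be the almost sure omega-limit set of some approximation. For each moment class of the noise in the flows, the step sizes for which the first conclusion holds are determined exactly. For moments of order $q>1$, they are those with summable $q$-th powers. As an application, stochastic subgradient descent combined with a persistent random search is shown to converge to the set of global minimizers.
\end{abstract}

\end{frontmatter}

\section{Introduction}

The goal of this paper is to determine which sets can be omega-limit sets of a stochastic approximation of a hybrid system with random jumps. The starting point is a theorem of Goebel and Teel \cite[Theorem 5.1, Corollary 6.11]{GT}, which carries the limit set theorems of \cite{Benaim96} and \cite{BHS} over to hybrid inclusions; see also \cite{TSG} and the two-timescale version in \cite{CT}. That theorem gives weak invariance and internal chain transitivity of the omega-limit set under three hypotheses:
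\begin{itemize}
\item the sample path is bounded;
\item the randomness in the jumps fades;
\item the step sizes satisfy $\sum_k h_k^{1+q/2}<\infty$ if the noise in the flows has moments of order $q\geq2$, or $\sum_k e^{-c/h_k}<\infty$ for all $c>0$ if that noise is sub-Gaussian.
\end{itemize}
The case of jumps that stay random is left open in \cite[Section 7.4]{GT}. Here, the first two hypotheses are removed, and the third is replaced by a condition that is both necessary and sufficient. The main result, Theorem \ref{thm:main}, says that the omega-limit set is almost surely an end component. By Theorem \ref{thm:converse}, every end component occurs.

End components come from the theory of finite Markov decision processes. There, de Alfaro \cite{deAlfaro} showed that they are precisely the sets of states that can be visited infinitely often with positive probability. Section \ref{sec:end} combines that idea with the hybrid chains of \cite{GT}, in the setting of the stochastic hybrid inclusions of \cite{Teel13}. Recurrence principles for exact solutions of such inclusions are given in \cite{ST}.

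The noise in the flows is traditionally handled through the condition of Kushner and Clark \cite{KC}. Section \ref{sec:steps} characterizes the step sizes that guarantee this condition for a given moment class. For moments of order $q>1$ the answer is $\sum_k h_k^q<\infty$. This threshold was obtained in \cite{Nguyen} for nonincreasing step sizes and fixed-point iterations with a global Lyapunov drift, together with its tightness for polynomial step sizes. The result here does not depend on the dynamics, needs no monotonicity, and covers every moment class. Its proof uses truncation and exponential bounds in the manner of \cite{FukNagaev} and \cite{Nagaev}, and a first-passage argument as in \cite{HJ}.

Section \ref{sec:main} contains the main result. Earlier results that avoid assuming boundedness, for example in \cite{KC} and \cite{YB}, give convergence of iterates that keep returning to a basin of attraction. No attractor is involved here. Section \ref{sec:converse} proves the converse results. Their deterministic predecessors are the constructions of asymptotic pseudotrajectories in \cite{BH} and of asymptotic curves in \cite[Section 3.2]{GT}. Section \ref{sec:example} revisits the simulated annealing example of \cite{GT} with a random search that does not die off. Random search is a classical route to global minimization; see \cite{SW}, \cite{Yakowitz} and, for hybrid systems, \cite{BPT}. Section \ref{sec:comments} shows that stability in probability is not inherited by approximations.

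\section{Chains and end components}
\label{sec:end}

Subsection \ref{sec:basics} describes the systems to be approximated. Subsection \ref{sec:chains} defines the sets that turn out to be the omega-limit sets.

\subsection{Basics}
\label{sec:basics}

Consider the stochastic hybrid inclusion
\begin{equation}
\label{eq:shi}
\begin{array}{lcl}
x\in C & & \dot x\in F(x)\\[3pt]
x\in D & & x^+\in G(x,v^+),\qquad v\sim\mu,
\end{array}
\end{equation}
with state $x\in\reals^n$. Here $\mu$ is a probability measure on a measurable space, and each jump uses a fresh sample from $\mu$. The following conditions, essentially those of \cite{Teel13}, are in force throughout.

\begin{assumption}
\label{ass:basic}
The sets $C$ and $D$ are closed. The mapping $F$ is outer semicontinuous and locally bounded, with nonempty convex values on $C$. For each $v$, the mapping $G(\cdot,v)$ is outer semicontinuous and locally bounded. The mapping $v\mapsto\gph G(\cdot,v)$ is measurable.
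\end{assumption}

Let $\ball$ be the closed unit ball, and let $X:=\reals^n\cup\{\infty\}$ be the one-point compactification of $\reals^n$, with $|\infty|:=\infty$. Equip $X$ with the chordal metric $d$, normalized so that $d(x,y)\leq|x-y|$ and $d(x,\infty)\leq1/|x|$. The maximum metric on $X\times X$ is also denoted $d$. Distances are Euclidean unless $d$ is mentioned. Define
$$
\Gamma(v):=\{(x,y): x\in D,\ y\in G(x,v)\}\cup(\{\infty\}\times X).
$$
By Assumption \ref{ass:basic}, $\Gamma(v)$ is compact. The set of $v$ for which it meets a given open or closed subset of $X\times X$ is measurable; see \cite[Theorem 14.3]{RW}.

Let $\widehat\Gamma$ be the set of points of $X\times X$ each of whose open neighborhoods meets $\Gamma(v)$ with positive $\mu$-probability. This set is closed. Because $X\times X$ has a countable base,
\begin{equation}
\label{eq:support}
\Gamma(v)\subset\widehat\Gamma\qquad\text{for $\mu$-almost every }v.
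\end{equation}
For $x\in\reals^n$, let $\widehat G(x):=\{y\in X:(x,y)\in\widehat\Gamma\}$. For a compact $K\subset X$, let
$$
D_K:=\{x\in D: G(x,v)\cap K\neq\emptyset\ \text{for $\mu$-almost every }v\}.
$$
Thus $\widehat G$ describes the possible jumps, while $D_K$ consists of the points from which a jump into $K$ can be made with probability one.

\subsection{End components}
\label{sec:chains}

Let $K\subset X$ be compact. A {\em flow leg} is an absolutely continuous $\phi:[0,s]\to C\cap K$, with $s>0$, such that $\dot\phi\in F(\phi)$ almost everywhere. Its length is $s$. A {\em jump leg} is a pair $(x,y)\in K\times K$ with $x\in D_K$ and $y\in\widehat G(x)$. Its length is $1$. A {\em $K$-arc} is a finite succession of legs, each starting where the previous one ends, in which adjacent flow legs are merged. Its length is the sum of their lengths. A point of $K\cap\reals^n$ counts as a $K$-arc of length $0$. In the language of \cite{GST}, a nontrivial $K$-arc is a solution, with compact domain and range in $K$, of
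\begin{equation}
\label{eq:HK}
\begin{array}{lcl}
x\in C & & \dot x\in F(x)\\[3pt]
x\in D_K & & x^+\in\widehat G(x).
\end{array}
\end{equation}
Only its last point can be $\infty$.

A {\em $(\tau,\ve)$-chain in $K$ from $x$} is a finite sequence of $K$-arcs, called links, with three properties: the first link starts at $x$, each later link starts within $\ve$ of the end of the previous one, and every link except possibly the last has length at least $\tau$. The chain {\em reaches $y$} if the last link also has length at least $\tau$ and ends within $\ve$ of $y$. It {\em leaves $R\ball$} if the last link ends at a point of $X\setminus R\ball$.

\begin{definition}
A nonempty compact set $K\subset X$ is an {\em end component} of \eqref{eq:shi} if one of the following holds:
\begin{itemize}
\item[(a)] $\infty\notin K$ and, for all $x,y\in K$ and $\tau,\ve>0$, some $(\tau,\ve)$-chain in $K$ from $x$ reaches $y$;
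\item[(b)] $\infty\in K$ and, for all $x\in K\cap\reals^n$ and $\tau,\ve,R>0$, some $(\tau,\ve)$-chain in $K$ from $x$ leaves $R\ball$.
\end{itemize}
\end{definition}

Condition (a) is internal chain transitivity, in the sense of \cite{GT}, for the system \eqref{eq:HK}, which itself depends on $K$. If $G$ does not depend on $v$, then $\widehat G=G$ on $D$ and the restriction to $D_K$ is automatic for a jump into $K$. The end components in $\reals^n$ are then the compact internally chain transitive sets of \cite{GT}. In general, the restriction to $D_K$ matters.

\begin{example}
Let $C=\emptyset$, $D=\{0,1\}$, and $G(x,v)=xv$, with $v$ uniform on $\{0,1\}$. The set $K=\{1\}$ is internally chain transitive for $x^+\in\widehat G(x)$. It is not an end component, because $D_K=\emptyset$.
\end{example}

\section{Step sizes and noise}
\label{sec:steps}

This section does not involve the dynamics. Subsection \ref{sec:exact} gives an exact criterion for the noise in the flows to be negligible. Subsection \ref{sec:simple} reduces it to a single series in the cases of most interest.

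\subsection{An exact criterion}
\label{sec:exact}

Step sizes $\{h_k\}_{k=1}^\infty$ are {\em admissible} if they are positive, converge to zero, and are not summable. This is assumed from now on. The {\em duration} of a set of indices is the sum of the corresponding $h_k$. Split the positive integers into consecutive {\em blocks} $W_1,W_2,\dots$, each as short as possible subject to having duration at least $1$. All but finitely many blocks have duration at most $2$.

A sequence $\{\eta_k\}$ satisfies the {\em Kushner--Clark condition} if, for every $T>0$,
\begin{equation}
\label{eq:KC}
\lim_{a\to\infty}\ \sup\left\{\left|\sum_{k=a}^b h_k\eta_k\right|:\ b\geq a,\ \sum_{k=a}^bh_k\leq T\right\}=0.
\end{equation}

A {\em gauge} is a nondecreasing function $\Psi:[0,\infty)\to[2,\infty]$ that is finite and constant on $[0,1]$. The size of a random vector $\eta$ is measured by $\E[|\eta|\Psi(|\eta|)]$, so only the growth of $\Psi$ matters. The value $\infty$ is allowed in order to include bounded noise, with $1/\infty=0$. For $c>0$ and $\lambda\geq0$, define
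\begin{align}
\beta_k(\lambda,c)&:=\sup_{0<u\leq c}\ \min\left\{u,\ \frac{h_k(e^{\lambda u}-1)}{\Psi(u/h_k)}\right\},\label{eq:beta}\\
\lambda_m(c)&:=\sup\Big\{\lambda\geq0:\sum_{k\in W_m}\beta_k(\lambda,c)\leq c\Big\}\in[0,\infty].\nonumber
\end{align}
Note that $\beta_k$ is nondecreasing in $\lambda$. The step sizes are {\em $\Psi$-admissible} if, for every $c>0$,
\begin{subequations}
\begin{align}
&\sum_{k=1}^\infty\frac{h_k}{\Psi(c/h_k)}<\infty,\label{eq:S1}\\
&\sum_{m=1}^\infty e^{-4c\lambda_m(c)}<\infty.\label{eq:S2}
\end{align}
\end{subequations}
The first series controls single large increments. The second controls the accumulation of smaller ones.

\begin{theorem}
\label{thm:noise}
Let $\Psi$ be a gauge.
\begin{itemize}
\item[(a)] Suppose that the step sizes are $\Psi$-admissible. Let $\{\eta_k\}$ be a martingale difference sequence in $\reals^n$ for a filtration $\{\G_k\}$, such that $\E[|\eta_k|\Psi(|\eta_k|)\mid\G_{k-1}]\leq M$ for a constant $M$. Then the Kushner--Clark condition holds almost surely.
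\item[(b)] Suppose that they are not $\Psi$-admissible. Then there are independent, symmetric, real random variables $\eta_k$, with $\E[|\eta_k|\Psi(|\eta_k|)]$ and $h_k|\eta_k|$ bounded by a constant, for which the Kushner--Clark condition fails almost surely.
\end{itemize}
\end{theorem}

\begin{proof}
(a) It is enough to treat one coordinate. Fix $c>0$. For each large $m$, pick $\lambda\in(0,\lambda_m(c))$ with $e^{-4c\lambda}\leq e^{-4c\lambda_m(c)}+m^{-2}$. For $k\in W_m$ write $\beta_k=\beta_k(\lambda,c)$, so that $\sum_{k\in W_m}\beta_k\leq c$. Split
$$
h_k\eta_k=Y_k'+Y_k+Y_k''
$$
according to whether $h_k|\eta_k|$ lies in $[0,\beta_k]$, $(\beta_k,c]$, or $(c,\infty)$. Then $\sum_{k\in W_m}|Y_k'|\leq c$, and
$$
\E[|Y_k''|\mid\G_{k-1}]\leq\frac{Mh_k}{\Psi(c/h_k)},\qquad
\Prob(Y_k''\neq0)\leq\frac{Mh_k}{c\,\Psi(c/h_k)}.
$$
By \eqref{eq:S1}, almost surely $Y_k''=0$ for all large $k$.

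If $u:=|Y_k|\neq0$, then $\beta_k<u\leq c$, and \eqref{eq:beta} forces $h_k(e^{\lambda u}-1)\leq\beta_k\Psi(|\eta_k|)$. Since $e^y-1-y\leq|y|(e^{|y|}-1)$ for all real $y$,
$$
e^{\lambda Y_k}\leq1+\lambda Y_k+\lambda\beta_k|\eta_k|\Psi(|\eta_k|).
$$
The conditional mean of $Y_k$ is minus that of $Y_k'+Y_k''$. Hence
$$
\E[e^{\lambda Y_k}\mid\G_{k-1}]\leq e^{\lambda a_k},\qquad a_k:=(1+M)\beta_k+\frac{Mh_k}{\Psi(c/h_k)},
$$
and $\sum_{k\in W_m}a_k\leq(2+M)c$ for large $m$. Apply the maximal inequality to the positive supermartingale $\exp(\lambda\sum(Y_k-a_k))$, started at the beginning of $W_m$. It shows that some initial sum of the $Y_k$ in $W_m$ exceeds $(6+M)c$ with probability at most $e^{-4c\lambda}$. The same holds for $-Y_k$.

By \eqref{eq:S2} and the Borel--Cantelli lemma, almost surely all initial sums of $h_k\eta_k$ in all late blocks have absolute value at most $(7+M)c$. An interval of duration at most $T$ meets at most $T+2$ blocks. The upper limit in \eqref{eq:KC} is therefore at most $2(T+2)(7+M)c$. Now let $c\to0$ along a sequence.

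(b) Suppose that \eqref{eq:S1} fails for some $c$. Let $\eta_k=\pm c/h_k$ with total probability $\min\{1,h_k/\Psi(c/h_k)\}$, and $\eta_k=0$ otherwise. Then $\E[|\eta_k|\Psi(|\eta_k|)]\leq c$, and almost surely $h_k|\eta_k|=c$ infinitely often.

Suppose that \eqref{eq:S2} fails for some $c$. Consider the blocks with $\lambda_m(c)<\infty$ on which $h_k\leq c$, and set $\eta_k=0$ on the others. For such a block let $\lambda:=\lambda_m(c)+3/c$, so that $\sum_{k\in W_m}\beta_k(\lambda,c)>c$. The minimum in \eqref{eq:beta} is nondecreasing in $u\in(0,h_k]$. Thus there are $u_k\in[h_k,c]$ such that $\sum_{k\in W_m}q_ku_k\geq c$, where
$$
p_k:=\frac{h_k}{u_k\Psi(u_k/h_k)}\leq1,\qquad q_k:=\min\{1,\ p_k(e^{\lambda u_k}-1)\}.
$$
Let $h_k\eta_k=\pm u_k$ with total probability $p_k$, and $\eta_k=0$ otherwise. Then $\E[|\eta_k|\Psi(|\eta_k|)]\leq1$. The inequality $\cosh2y-1\geq\frac12(e^y-1)^2$ for $y\geq0$, and convexity of the exponential, give
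$$
\E[e^{2\lambda h_k\eta_k}]\geq1+\tfrac12q_k(e^{\lambda u_k}-1)\geq e^{\lambda q_ku_k/2}.
$$
Consequently $Z:=\E[\exp(2\lambda\sum_{k\in W_m}h_k\eta_k)]\geq e^{\lambda c/2}$.

Let $p$ be the probability that some initial sum of $h_k\eta_k$ in $W_m$ exceeds $c/8$. The first such sum is at most $2c$. The remaining terms are independent of it, and their exponential moment is at most $Z$, because each factor of $Z$ is at least $1$. Hence
$$
Z\leq e^{\lambda c/4}+p\,e^{4\lambda c}Z.
$$
Since $\lambda c\geq3$, one has $e^{\lambda c/4}\leq Z/2$, and so $p\geq\frac12e^{-12}e^{-4c\lambda_m(c)}$. These probabilities are not summable and the blocks are independent. Almost surely, then, \eqref{eq:KC} fails with $T=2$.
\end{proof}

\subsection{A simpler form}
\label{sec:simple}

For $t>0$, let $\Psi_*(t):=\inf_{0<s\leq t}\Psi(s)^{t/s}$. This function is finite, nondecreasing, and at most $\Psi$. It equals $\Psi$ when $t^{-1}\log\Psi(t)$ is nonincreasing.

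\begin{proposition}
\label{prop:simple}
The step sizes are $\Psi$-admissible if
\begin{equation}
\label{eq:Sstar}
\sum_{k=1}^\infty\frac{h_k}{\Psi_*(c/h_k)}<\infty\qquad\forall c>0.
\end{equation}
The converse holds if $\Psi_*=\Psi$ or if the step sizes are nonincreasing.
\end{proposition}

\begin{proof}
Condition \eqref{eq:Sstar} clearly implies \eqref{eq:S1}. To get \eqref{eq:S2}, let $\kappa:=\min\{c,1\}$, $b:=\kappa c$, and
$$
\pi_m:=\sum_{k\in W_m}\frac{h_k}{\Psi_*(b/h_k)},\qquad B_k:=1+\frac1{\pi_m\Psi_*(b/h_k)}\quad(k\in W_m).
$$
For large $m$ one has $\pi_m<1$ and $\sum_{k\in W_m}h_kB_k\leq3$. Define $\lambda>0$ by $e^{-4c\lambda}=\pi_m$.

If $0<u\leq b$, then $\Psi_*(b/h_k)^{u/b}\leq\Psi(u/h_k)$, and so $\pi_m^{-u/b}\leq\Psi(u/h_k)B_k$. Bernoulli's inequality gives
$$
e^{\lambda u}-1=\big(\pi_m^{-u/b}\big)^{\kappa/4}-1\leq\tfrac\kappa4\Psi(u/h_k)B_k.
$$
If $b<u\leq c$, then $e^{\lambda u}\leq\pi_m^{-1/4}$ and $\Psi(u/h_k)\geq\Psi_*(b/h_k)$. Together, these bounds give $\sum_{k\in W_m}\beta_k(\lambda,c)\leq\frac34\kappa+\pi_m^{3/4}\leq c$ for large $m$. Thus $e^{-4c\lambda_m(c)}\leq\pi_m$, which is summable.

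If $\Psi_*=\Psi$, the converse is \eqref{eq:S1}. Suppose that the step sizes are nonincreasing and $\Psi$-admissible. It is enough to consider $c<1$. Let $H_m$ be the last step size in $W_m$ and let $t_m:=c/H_m$. For large $m$, the block $W_{m+1}$ contributes at most $2/\Psi_*(t_m)$ to \eqref{eq:Sstar}. Take $m$ so large that also $h_k\leq c/8$ on $W_m$. Pick $s\in[1,t_m]$ with $\Psi(s)^{t_m/s}\leq2\Psi_*(t_m)$, and let $u:=sH_m$, so that $t_m/s=c/u\geq1$.

If $u>c/8$, then $c/(8h_k)\leq s$ on $W_m$, and so
$$
\frac1{2\Psi_*(t_m)}\leq\frac1{\Psi(s)}\leq\sum_{k\in W_m}\frac{h_k}{\Psi(c/(8h_k))}.
$$
If $u\leq c/8$, let $\lambda:=2u^{-1}\log\Psi(s)$. Testing \eqref{eq:beta} at $\max\{u,h_k\}$, and using $\Psi(s)^2-1\geq\Psi(s)$, gives $\beta_k(\lambda,c/8)\geq h_k$ on $W_m$. Hence $\lambda_m(c/8)\leq\lambda$ and
$$
\frac1{2\Psi_*(t_m)}\leq\Psi(s)^{-c/u}\leq e^{-4(c/8)\lambda_m(c/8)}.
$$
Both upper bounds are summable over $m$.
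\end{proof}

\begin{example}
\label{ex:gauges}
Each gauge below is given for $t\geq1$ and is constant on $[0,1]$.
\begin{itemize}
\item $\Psi(t)=2(1+t)^{q-1}$, with $q>1$, describes moments of order $q$. The step sizes are $\Psi$-admissible if and only if $\sum_kh_k^q<\infty$.
\item $\Psi(t)=2\exp(t^\alpha)$, with $0<\alpha\leq1$, describes sub-Weibull and sub-exponential noise. The step sizes are $\Psi$-admissible if and only if $\sum_k\exp(-c/h_k^\alpha)<\infty$ for all $c>0$.
\item If $\Psi$ grows at least exponentially, then $\Psi_*(t)$ lies between two exponentials for large $t$. For nonincreasing step sizes, sub-Gaussian or bounded noise thus allows nothing beyond the case $\alpha=1$.
\end{itemize}
\end{example}

\section{Stochastic approximations and their omega-limit sets}
\label{sec:main}

Subsection \ref{sec:schemes} defines the approximations and states the main result. Subsection \ref{sec:paths} shows that late segments of a sample path resemble $K$-arcs, where $K$ is its omega-limit set. Subsection \ref{sec:proof} assembles these arcs into chains.

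\subsection{Schemes and consistent sample paths}
\label{sec:schemes}

Let $\{\F_\ell\}_{\ell=0}^\infty$ be a filtration of a probability space and let $\Psi$ be a gauge. A {\em $\Psi$-scheme} is an adapted sequence $\{x_\ell\}$ in $\reals^n$, together with a labeling of each index $\ell$ as a {\em flow step} or a {\em jump step}. The label of $\ell$ is $\F_\ell$-measurable, and the following properties hold.
\begin{enumerate}
\item If $\ell$ is the $k$-th flow step, then
$$
x_{\ell+1}=x_\ell+h_k(f_\ell+\xi_{\ell+1}),
$$
where $f_\ell$ is $\F_\ell$-measurable. For each $R>0$ there is a constant $M_R$ such that, on the event that $\ell$ is a flow step and $|x_\ell|\leq R$,
$$
\E[\xi_{\ell+1}\mid\F_\ell]=0,\qquad\E[|\xi_{\ell+1}|\Psi(|\xi_{\ell+1}|)\mid\F_\ell]\leq M_R.
$$
\item If $\ell$ is a jump step, then it comes with an $\F_{\ell+1}$-measurable sample $v_{\ell+1}$ whose conditional law given $\F_\ell$ is $\mu$.
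\end{enumerate}
A sample path is {\em consistent} with \eqref{eq:shi} if, as $\ell\to\infty$,
\begin{itemize}
\item[(F)] for each $R>0$, $\dist\big((x_\ell,f_\ell),\,\gph F\cap(C\times\reals^n)\big)\to0$ along the flow steps with $|x_\ell|\leq R$;
\item[(J)] $d\big((x_\ell,x_{\ell+1}),\,\Gamma(v_{\ell+1})\big)\to0$ along the jump steps.
\end{itemize}
A condition along finitely many steps is vacuous. Condition (J) holds, for example, if $x_\ell\in D$ and $x_{\ell+1}\in G(x_\ell,v_{\ell+1})$ up to errors that vanish along the jump steps taken from each bounded set.

The {\em omega-limit set} of a sample path is the set $K$ of its accumulation points in $X$. It is nonempty and compact, $d(x_\ell,K)\to0$, and the path is bounded if and only if $\infty\notin K$.

\begin{theorem}
\label{thm:main}
Let the step sizes be $\Psi$-admissible. For almost every consistent sample path of a $\Psi$-scheme, the omega-limit set $K$ has these properties:
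\begin{itemize}
\item[(a)] $K$ is an end component of \eqref{eq:shi};
\item[(b)] every finite accumulation point of $x_\ell$ along the jump steps lies in $D_K$;
\item[(c)] if the path is bounded, then $K$ is weakly invariant for \eqref{eq:HK}: for every $x\in K$ and $T>0$, some complete solution with range in $K$ passes through $x$ at a hybrid time $(t,j)$ with $t+j\geq T$.
\end{itemize}
\end{theorem}

To compare with \cite[Corollary 6.11]{GT}, let $G$ be independent of $v$ and enumerate a hybrid sequence by $\ell=k+j$. Let $\F_\ell$ consist of the events whose intersection with ``$(k,j)$ is in the domain'' lies in the $\sigma$-field $\mathcal H_{k,j}$ of \cite{GT} whenever $k+j=\ell$. The conditional means of the flows in \cite{GT} then become the $f_\ell$. A path that terminates can be continued by jump steps that tend to $\infty$.

On bounded paths, the conditions of \cite{GT} give (F), with the $f_\ell$ bounded as required in \cite[Section 5.2]{GT}. They give (J) by \cite[Proposition 6.10]{GT}. By Example \ref{ex:gauges}, both step-size conditions of \cite{GT} are covered. For $h_k=k^{-\gamma}$ with $\gamma\leq1$ and moments of order $q$, the requirement $q\geq2$, $\gamma>2/(q+2)$ becomes $q>1$, $\gamma>1/q$.

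\subsection{Late jumps and late segments}
\label{sec:paths}

The hypotheses of Theorem \ref{thm:main} hold in this subsection and the next. The first lemma uses L\'evy's extension of the Borel--Cantelli lemma \cite[Theorem 12.15]{Williams}: if $A_\ell\in\F_\ell$ then, almost surely on $\{\sum_\ell\Prob(A_{\ell+1}\mid\F_\ell)=\infty\}$, infinitely many $A_\ell$ occur.

\begin{lemma}
\label{lem:jumps}
For almost every consistent sample path, every accumulation point $(x,y)\in\reals^n\times X$ of $(x_\ell,x_{\ell+1})$ along the jump steps satisfies $x\in D_K$ and $y\in\widehat G(x)$.
\end{lemma}

\begin{proof}
By \eqref{eq:support}, almost surely $\Gamma(v_{\ell+1})\subset\widehat\Gamma$ at all jump steps. Then (J) gives $y\in\widehat G(x)$.

Let $\mathcal U$ be a countable base of $X$ that is closed under finite unions. For $U,O\in\mathcal U$, let
$$
A(U,O):=\{v:\Gamma(v)\cap(U\times O)=\emptyset\}.
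$$
By L\'evy's lemma, the following holds outside one null set, for all $U',U,O\in\mathcal U$ with $\mu(A(U,O))>0$: if infinitely many jump steps have $x_\ell\in U'$, then infinitely many of these also have $v_{\ell+1}\in A(U,O)$. This null set does not depend on $x$ or $K$.

Suppose that $x\notin D_K$. Then $\Gamma(v)\cap(\{x\}\times K)=\emptyset$ for all $v$ in a set of positive measure. By compactness, each such $v$ lies in some $A(U,O)$ with $x\in U$ and $K\subset O$. Since $\mathcal U$ is countable, one such $A(U,O)$ has positive measure. Pick $U'\in\mathcal U$ that contains $x$ and has its closure in $U$. Infinitely many jump steps have $x_\ell\in U'$ and $\Gamma(v_{\ell+1})\cap(U\times O)=\emptyset$. Along them, $d(x_{\ell+1},K)\to0$, so $(x_\ell,x_{\ell+1})$ eventually stays a fixed $d$-distance from the complement of $U\times O$. This contradicts (J).
\end{proof}

Let $\nu_k$ be the index of the $k$-th flow step, or $\infty$ if there is none. It is a stopping time. For a positive integer $R$, let $\eta_k^R:=\xi_{\nu_k+1}$ if $\nu_k<\infty$ and $|x_{\nu_k}|\leq R$, and $\eta_k^R:=0$ otherwise. Because $\nu_k+1\leq\nu_{k+1}$, Theorem \ref{thm:noise}(a) applies with $\G_{k-1}=\F_{\nu_k}$ and $M=M_R$. Thus, almost surely, every $\{\eta^R_k\}$ satisfies \eqref{eq:KC}. Fix a consistent sample path with this property and with the property in Lemma \ref{lem:jumps}. The rest of the argument is deterministic.

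Let $\theta_0:=0$, and let $\theta_{\ell+1}-\theta_\ell$ be $h_k$ at the $k$-th flow step and $1$ at a jump step. Then $\theta_\ell\to\infty$, and the increments are eventually at most $1$. An {\em $(R,T)$-segment} is an interval of indices $[a,b]$, with $a<b$, whose length $\theta_b-\theta_a$ is at most $T$ and on which $|x_\ell|\leq R$ for $a\leq\ell<b$. No bound is imposed on $x_b$.

\begin{lemma}
\label{lem:segments}
Let $[a_i,b_i]$ be $(R,T)$-segments with $a_i\to\infty$. Along a subsequence, $x_{a_i}$, $x_{b_i}$, and $\theta_{b_i}-\theta_{a_i}$ converge to the starting point, the end point (in $X$), and the length of a $K$-arc.
\end{lemma}

\begin{proof}
Each segment has at most $T$ jump steps. After passing to a subsequence, all segments consist of the same pattern of jump steps and nonempty runs of flow steps, and the end points and lengths of these pieces converge. By Lemma \ref{lem:jumps}, each jump step converges to a jump leg.

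Consider a run of flow steps, from $a$ to $b$, where both depend on $i$. Let $\phi_i$ be the continuous function that starts at $x_a$ and has slope $f_\ell$ on $[\theta_\ell-\theta_a,\theta_{\ell+1}-\theta_a]$ for $a\leq\ell<b$. By (F) and local boundedness of $F$, the $\phi_i$ are uniformly Lipschitz. The step sizes in the run tend to $0$ as $i\to\infty$, and \eqref{eq:KC} gives
$$
\max_{a\leq\ell\leq b}|\phi_i(\theta_\ell-\theta_a)-x_\ell|\to0.
$$
Hence the distance from $(\phi_i(t),\dot\phi_i(t))$ to $\gph F\cap(C\times\reals^n)$ tends to $0$, uniformly for almost all $t$. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to some $\phi:[0,s]\to C$, where $s$ is the limit of the lengths of the runs.

The convergence theorem for differential inclusions \cite[Theorem 1.4.1]{AC} says that such a limit satisfies $\dot\phi\in F(\phi)$ almost everywhere, when $F$ is outer semicontinuous, locally bounded, and convex-valued. Every $\phi(t)$ is an accumulation point of the path, so it lies in $K$. Thus the run converges to a flow leg if $s>0$, and to a point if $s=0$. The limits of the pieces fit together into the required $K$-arc.
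\end{proof}

An argument by contradiction turns Lemma \ref{lem:segments} into the following uniform statement.

\begin{lemma}
\label{lem:uniform}
For all $R,T,\ve>0$ there is $\ell_0$ such that, for every $(R,T)$-segment $[a,b]$ with $a\geq\ell_0$, some $K$-arc has these properties. It starts within $\ve$ of $x_a$, and its length is at least $\theta_b-\theta_a-1$. It ends within $\ve$ of $x_b$ if $|x_b|\leq R$, and outside $(R-1)\ball$ if $|x_b|>R$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

Item (b) is contained in Lemma \ref{lem:jumps}. For (a), fix $x\in K\cap\reals^n$ and $\tau,\ve>0$. If the path is bounded, fix also $y\in K$ and let $R$ bound the path. If it is unbounded, let $R>|x|+1$ be arbitrary. The goal is a $(\tau,\ve)$-chain in $K$ from $x$ that reaches $y$ in the first case and leaves $(R-1)\ball$ in the second.

Pick $a_i\to\infty$ with $x_{a_i}\to x$. Let $b_i$ be the first index $b>a_i$ such that $\theta_b-\theta_{a_i}\geq\tau+1$ or $|x_b|>R$. For large $i$, $[a_i,b_i]$ is an $(R,\tau+2)$-segment. Pass to a subsequence as in Lemma \ref{lem:segments}. The resulting $K$-arc starts exactly at $x$, and it is the first link. If $|x_{b_i}|>R$ for infinitely many $i$, this link alone leaves $(R-1)\ball$, and the goal is met.

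Otherwise, the first link has length at least $\tau+1$ and ends at the finite point $\lim_i x_{b_i}$. Take $\ell_0$ from Lemma \ref{lem:uniform} for $R$, $2\tau+3$, and $\ve/2$, and so large that the increments of $\theta_\ell$ are at most $1$ from $\ell_0$ on. Fix $i$ such that $b_i\geq\ell_0$, $|x_{b_i}|\leq R$, and $x_{b_i}$ is within $\ve/2$ of the end of the first link. In the bounded case, pick $b$ with $\theta_b-\theta_{b_i}\geq\tau+1$ and $|x_b-y|\leq\ve/2$. In the unbounded case, let $b$ be the first index after $b_i$ with $|x_b|>R$.

As long as the remaining part of $[b_i,b]$ has length greater than $2\tau+3$, cut from its beginning a segment with length in $[\tau+1,\tau+2]$. This divides $[b_i,b]$ into $(R,2\tau+3)$-segments. All of them have length at least $\tau+1$, except possibly the last one in the unbounded case. Replace each by the $K$-arc from Lemma \ref{lem:uniform}. Together with the first link, these arcs form the required chain.

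For (c), apply Lemma \ref{lem:segments} to segments that have length in $[T,T+1]$ and end at indices $b_i$ with $x_{b_i}\to x$. This gives a $K$-arc of length at least $T$ that ends at $x$. By (a), a $K$-arc of length at least $1$ starts from every point of $K$. Repeated concatenation gives a complete solution. \qed

\section{Converse results}
\label{sec:converse}

Subsection \ref{sec:realize} shows that nothing more can be concluded about the omega-limit set. Subsection \ref{sec:necessity} shows that nothing less can be assumed about the step sizes.

\subsection{Every end component is an omega-limit set}
\label{sec:realize}

\begin{theorem}
\label{thm:converse}
Let $K$ be an end component of \eqref{eq:shi} and let the step sizes be admissible. There is a scheme with these step sizes and with $\xi_\ell\equiv0$, almost every sample path of which is consistent and has omega-limit set $K$.
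\end{theorem}

The scheme tries to follow prescribed chains. An unfavorable sample $v$ may prevent a prescribed jump. The definition of $D_K$ then allows a jump to some other point of $K$, from which a new attempt begins.

\begin{proof}
Let $\{v_\ell\}$ be independent with law $\mu$, and let $\{\F_\ell\}$ be the filtration they generate. If $K=\{\infty\}$, use only jump steps, along any sequence that tends to $\infty$. Otherwise let $K_0:=K\cap\reals^n$. Call the case $\infty\notin K$ bounded and the other case unbounded.

Choose $y_0,y_1,\ldots\in K_0$ that accumulate at every point of $K_0$. For $i\geq1$, choose a finite set $Q_i\subset K_0$ that contains $y_{i-1}$ and has $d$-distance less than $1/i$ from every point of $K_0$. To each $p\in Q_i$ attach a $(1,1/i)$-chain in $K$ from $p$ that reaches $y_i$ in the bounded case, and leaves $i\ball$ in the unbounded case. Let $L_i$ bound $F$ on the flow legs of these finitely many chains. In the bounded case take $L_i$ independent of $i$. Fix also $w_i\in\reals^n$ with $|w_i|>i$.

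\smallskip
{\em The scheme.} Let $x_0:=y_0$. Stage $i$ begins with the chain attached to $y_{i-1}\in Q_i$. Legs are executed in order, as follows.
\begin{itemize}
\item For a flow leg $\phi:[0,s]\to C\cap K$, extend $\phi$ affinely beyond $s$ with a velocity from $F(\phi(s))$. Start with $t=0$. While $t<s$, take a flow step with the next step size $h$, set
\begin{equation}
\label{eq:track}
x_{\ell+1}:=\phi(t+h)+e^{-h}(x_\ell-\phi(t)),
\end{equation}
and increase $t$ by $h$.
\item For a jump leg $(x,y)$, take a jump step. It {\em succeeds} if $d((x,y),\Gamma(v_{\ell+1}))<1/i$. In that case set $x_{\ell+1}:=y$, or $x_{\ell+1}:=w_i$ if $y=\infty$. If it fails, let $x_{\ell+1}$ be the first $p\in Q_i$, in a fixed ordering, with $d((x,p),\Gamma(v_{\ell+1}))<1/i$. Such a $p$ exists almost surely, because $x\in D_K$; on the exceptional null set take $p=y_{i-1}$. Then abandon the current chain and begin the one attached to $p$.
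\end{itemize}
In the bounded case, stage $i$ ends when a chain is completed. In the unbounded case, a completed chain is followed by a {\em restart}, which ends the stage. The restart takes flow steps with $f_\ell=0$ until all remaining step sizes satisfy $L_{i+1}h\leq1/(i+1)$, and then takes a jump step to $y_i$. It is regarded as one more leg, which starts at the end of the chain, or at $w_i$ if that end is $\infty$.

The labels and the $f_\ell$ are determined by the past, so this is a scheme with $\xi_\ell\equiv0$. By the definition of $\widehat\Gamma$, each jump leg succeeds with positive probability. Stage $i$ involves finitely many chains with finitely many legs. Each attempt in it is therefore completed with conditional probability at least some $\rho_i>0$, and almost surely every stage ends. Consider such a sample path. Along the flow steps \eqref{eq:track} one has $L_ih\to0$. This follows from $h_k\to0$ in the bounded case, and from the restarts in the unbounded case.

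\smallskip
{\em The tracking error vanishes.} Let $E_r$ be the distance between the starting point of the $r$-th executed leg and the state at which its execution begins. If that leg is in stage $i$ and is a jump leg or a restart, then $E_{r+1}\leq1/i$. If it is a flow leg of length $s$ and its last step size is $h$, then
$$
E_{r+1}\leq e^{-s}E_r+L_ih+1/i.
$$
A flow leg that is both preceded and followed by flow legs is a whole link and is not followed by a restart, so it has $s\geq1$. Hence $E_{r+3}\leq e^{-1}E_r+o(1)$, and $E_r\to0$.

\smallskip
{\em Consistency.} In \eqref{eq:track}, $|x_\ell-\phi(t)|\leq E_r$, and $f_\ell$ is within $E_r$ of
$$
\frac{\phi(t+h)-\phi(t)}h\in\overline{\rm co}\,F\big((\phi(t)+L_ih\ball)\cap C\big).
$$
Take any subsequence of these steps along which $x_\ell$ converges to some $\bar x\in\reals^n$. Then $\bar x\in C$, and Assumption \ref{ass:basic} shows that $f_\ell$ is bounded along it and accumulates only in $F(\bar x)$. The steps in restarts are taken at states whose norms tend to $\infty$. This proves (F). The distance in (J) is at most $E_r+2/i$ for a jump leg, and at most $d(x_\ell,\infty)$ for a restart. This proves (J).

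\smallskip
{\em The omega-limit set.} The preceding bounds give $d(x_\ell,K)\to0$. Stage $i+1$ begins at a distance $o(1)$ from $y_i$, so every point of $K_0$ is an accumulation point. In the unbounded case, the restarts show that $\infty$ is one too.
\end{proof}

Consequently, for $\Psi$-admissible step sizes, the end components are exactly the sets that arise with positive probability as omega-limit sets of consistent sample paths. Each of them can be made to arise with probability one.

\subsection{The step-size condition is necessary}
\label{sec:necessity}

\begin{theorem}
Let $\Psi$ be a gauge, and let the step sizes be admissible but not $\Psi$-admissible. For the system with $C=\reals$, $F(x)=-x$, and $D=\emptyset$, there is a $\Psi$-scheme almost every sample path of which is bounded and consistent, and has an omega-limit set that is not an end component.
\end{theorem}

\begin{proof}
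The only end component in $\reals$ is $\{0\}$. Take $\{\eta_k\}$ from Theorem \ref{thm:noise}(b), use only flow steps, and let $x_0:=0$ and
$$
x_k:=x_{k-1}+h_k\big(-x_{k-1}+\eta_k\mathbf 1_{\{|x_{k-1}|\leq1\}}\big).
$$
This is a $\Psi$-scheme with consistent paths. The paths are bounded, because $h_k|\eta_k|$ is bounded and eventually $h_k\leq1$. If $x_k\to0$ then, for all large $a$ and all $b\geq a$,
$$
\sum_{k=a}^bh_k\eta_k=x_b-x_{a-1}+\sum_{k=a}^bh_kx_{k-1},
$$
and the Kushner--Clark condition holds. That event has probability zero.
\end{proof}

\section{An example: global minimization}
\label{sec:example}

\subsection{The hybrid system}

Let $S\subset\reals^m$ be nonempty and closed, and let $P_S$ be the possibly set-valued projection onto $S$. Let $\Theta$ be locally Lipschitz on a neighborhood of $S$, with Clarke generalized gradient $\partial\Theta$. As in \cite[Section 7]{GT}, $\Theta$ is assumed to be nonpathological. The property used is that $\frac d{dt}\Theta(y(t))=-|\dot y(t)|^2$ almost everywhere along solutions of $\dot y\in-\partial\Theta(y)$.

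Suppose that $\Theta$ attains its minimum $\Theta^*$ over $S$. A {\em critical value} is a number $\Theta(y)$ with $y\in S$ and $0\in\partial\Theta(y)$. Suppose that there are numbers $r>\Theta^*$, arbitrarily close to $\Theta^*$, that are not critical values. This follows from the density of regular values assumed in \cite{GT}.

Let $N\geq1$ and $\delta>0$, and let $\mu$ give positive mass to every nonempty open subset of $\reals^m$. With state $(y,\sigma)$, define
\begin{align*}
&C:=S\times[0,N],\qquad F(y,\sigma):=-\partial\Theta(y)\times[0,\delta],\qquad D:=S\times[1,N],\\
&G((y,\sigma),v):=\bigcup_{q\in P_S(y+v)}\Big(\argmin_{\{y,q\}}\Theta\Big)\times\{\sigma-1\}.
\end{align*}
The mappings $F$ and $G$ are taken to be empty outside $C$ and $D$, respectively. The mapping $G$ is locally bounded and its graph is closed jointly in $(y,\sigma,v)$, so Assumption \ref{ass:basic} holds. In \cite{GT}, the sample $v$ is multiplied by a factor that makes it tend to zero, and the conclusion is convergence to critical points. Here no such factor is present.

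\subsection{Convergence to global minimizers}

\begin{theorem}
\label{thm:global}
Let the step sizes be $\Psi$-admissible. Almost every consistent sample path of a $\Psi$-scheme for this system is bounded and converges to $(\argmin_S\Theta)\times[0,N]$, provided that one of the following holds:
\begin{itemize}
\item[(i)] the path is bounded and has infinitely many jump steps;
\item[(ii)] $\{y\in S:\Theta(y)\leq r_0\}$ is bounded for some $r_0>\Theta^*$, and the path takes infinitely many jump steps from some bounded set.
\end{itemize}
\end{theorem}

\begin{proof}
Let $K$ be the omega-limit set. Its finite points lie in $C$, by consistency. Fix $r>\Theta^*$ that is not a critical value, with $r<r_0$ in case (ii). For $r'\leq r$, the set $K_{r'}:=\{(y,\sigma)\in K:\Theta(y)\leq r'\}$ is compact in either case.

By Theorem \ref{thm:main}(b), there is a point $(y,\sigma)\in D_K$. With positive probability, $y+v$ is so close to a minimizer that every $q\in P_S(y+v)$ has $\Theta(q)\leq r$. Since $G((y,\sigma),v)$ meets $K$ for almost every $v$, the set $K_r$ is nonempty.

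A jump leg from $K_r$ is a limit of jumps that do not increase $\Theta$ and that decrease $\sigma$ by $1$. Under (i) or (ii), it cannot end at $\infty$. Hence $\Theta$ is nonincreasing along every $K$-arc that starts in $K_r$. If such an arc flows for total time $t$, it has at most $N+\delta t$ jumps. If its length is at least $\tau$, then $t\geq(\tau-N)/(1+\delta)$.

Because $r$ is not a critical value and $K_r$ is compact, there are $a,\eta>0$ such that $|\zeta|\geq a$ whenever $(y,\sigma)\in K_r\setminus K_{r-\eta}$ and $\zeta\in\partial\Theta(y)$. Choose $\tau>N+(1+\delta)\eta/a^2$. Then every $K$-arc from $K_r$ of length at least $\tau$ ends in $K_{r-\eta}$. Choose $\ve>0$ such that all points of $K$ within $\ve$ of $K_{r-\eta}$ lie in $K_r$.

Every $(\tau,\ve)$-chain in $K$ from a point of $K_r$ now stays in $K_r$, and any point of $K$ that it reaches lies in $K_r$. Since $K$ is an end component and $K_r$ is bounded, $\infty\notin K$ and $K=K_r$. Finally, let $r$ decrease to $\Theta^*$.
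\end{proof}

For a concrete scheme, take $S=\reals^m$ and $N=1$. While $\sigma<1$, take a stochastic subgradient step of size $h_k$ and add $\delta h_k$ to $\sigma$. When $\sigma\geq1$, keep the better of $y$ and $y+v$, and subtract $1$ from $\sigma$. Every path is consistent and has infinitely many jump steps. So, when the noise satisfies the moment bound for $\Psi$, almost every bounded path converges to the set of global minimizers.

Suppose further that the proposal $y+v$ is replaced by $v$, both in $G$ and in this scheme, and that the sublevel set in (ii) is bounded. Then almost every path converges, with no boundedness hypothesis and no growth condition on $\partial\Theta$ or on the constants $M_R$. Indeed, L\'evy's lemma gives $K_r\neq\emptyset$ directly, and the rest of the proof is unchanged.

\section{Comments on stability}
\label{sec:comments}

One might expect bounded approximations to converge to any compact set that is globally asymptotically stable in probability for \eqref{eq:shi}. Theorem \ref{thm:converse} shows that this is false. Let $C=\emptyset$, $D=[0,1]$, and $G(x,v)=\min\{1,vx\}$, where $v$ equals $2$ or $1/8$ with equal probabilities. Then $\E\sqrt{G(x,v)}\leq0.89\sqrt x$. Hence the origin is globally asymptotically stable in probability, and exact solutions converge to it almost surely.

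On the other hand, $K:=\{0\}\cup\{2^{-k}:k=0,1,\dots\}$ is an end component. It is contained in $D_K$. A chain can rest at $0$, pass with an error at most $\ve$ to some $2^{-k}$, double up to $1$, rest there, and then move to any $2^{-j}$. Thus some consistent scheme has omega-limit set $K$ almost surely.

The characterization in this paper concerns the class of all consistent schemes, in which errors may vanish arbitrarily slowly and steps taken far from the origin are unconstrained. Theorem \ref{thm:converse} uses both freedoms. Theorem \ref{thm:main} applies to every narrower class, such as schemes with a prescribed rate for the errors. Which end components survive in such a class is not determined here.

\end{document}
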